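\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H^1_{\infty}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title[Metric quasiconformality and Sobolev regularity]{Metric quasiconformality and Sobolev regularity: a short proof without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
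Lahti and Zhou showed that a homeomorphism with controlled linear distortion outside an exceptional set is a Sobolev mapping and satisfies a one-sided modulus inequality, assuming pointwise density bounds in place of Ahlfors regularity. We give a short, elementary proof of their theorem. Its main step is a greedy selection of balls, arranged so that a sum of bump functions is at most twice their supremum. This replaces the Besicovitch-type covering lemma and Bojarski's inequality. It also shows that no auxiliary doubling measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ and $(Y,d_Y)$ be metric spaces, let $\Om\subset X$ be open, and let $f\colon\Om\to Y$. The distortion of $f$ at a point $x\in\Om$ and a scale $r>0$ is the ratio $H_f(x,r):=L_f(x,r)/l_f(x,r)$ of
\begin{align*}
L_f(x,r)&:=\sup\{d_Y(f(y),f(x))\colon y\in\Om,\ d(y,x)\le r\},\\
l_f(x,r)&:=\inf\{d_Y(f(y),f(x))\colon y\in\Om,\ d(y,x)\ge r\}.
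\end{align*}
The metric definition of quasiconformality asks for a uniform bound on $\limsup_{r\to0}H_f(x,r)$. We work with the smaller quantity
\[
h_f(x):=\liminf_{r\to0}H_f(x,r).
\]

In Euclidean spaces, Gehring \cite{Ge} derived Sobolev regularity from the metric definition and allowed exceptional sets. Heinonen--Koskela \cite{HK} found that a bound on $h_f$ suffices, and Kallunki--Koskela \cite{KaKo} and Koskela--Rogovin \cite{KoRo} combined the two relaxations. Balogh--Koskela--Rogovin \cite{BKR} and Williams \cite{Wi} proved such results in Ahlfors regular metric spaces with no Poincar\'e inequality. Lahti--Zhou \cite{LZ1,LZ2} then replaced Ahlfors regularity by pointwise density bounds. Among later works, Lahti \cite{La} treats generalized distortion numbers in doubling spaces, Ntalampekos \cite{Nt} treats uncentered sets in $\R^n$, and Esmayli--Koskela--Nguyen \cite{EKN} study the sharpness of the Poincar\'e exponent.

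We give a simpler proof of the main theorem of \cite{LZ2}, in the following stronger form. The standing assumptions on $(X,d,\mu)$ and $(Y,d_Y,\nu)$ are those of \cite{LZ2}, and are recalled in Section \ref{sec:def}.

\begin{theorem}\label{thm:main}
Let $f$ be a homeomorphism of a bounded open set $\Om\subset X$ onto an open set $f(\Om)\subset Y$ of finite $\nu$-measure. Let $Q>1$ and $1\le p\le q\le Q$. Let $E\subset\Om$ be $\mu$-measurable, and let $Q(\cdot)\ge Q$ and $R(\cdot)>0$ be $\mu$-measurable real functions on $\Om\setminus E$. Assume the following.
\begin{itemize}
\item[(1)] At every $x\in\Om\setminus E$ we have $h_f(x)<\infty$ and
\begin{align*}
\Theta_\mu(x)&:=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^{Q(x)}}<\infty,\\
\Theta_\nu(x)&:=\liminf_{r\to0}\frac{\nu(B(f(x),r))}{r^{Q(x)}}>0.
\end{align*}
Moreover, $\Theta_\mu<R\,\Theta_\nu$ holds $\mu$-a.e. in $\Om\setminus E$.
\item[(2)] $\mathcal H^1(f(\gamma\cap E))=0$ for $p$-a.e. curve $\gamma$ in $\Om$.
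\item[(3)] With $K(x):=R(x)h_f(x)^{Q(x)}$,
\[
\begin{cases}
\frac{Q(\cdot)-q}{Q(\cdot)}K(\cdot)^{q/(Q(\cdot)-q)}\in L^1(\Om\setminus E)&\text{if }q<Q,\\
K(\cdot)^{1/Q(\cdot)}\in L^\infty(\Om\setminus E)&\text{if }q=Q.
\end{cases}
\]
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $f\in D^p(\Om;Y)$.
\item[(b)] If $p=Q=Q(x)$ for $\mu$-a.e. $x\in\Om\setminus E$, then all curve families $\Gamma$ in $\Om$ satisfy
\[
\Mod_Q(\Gamma)\le\Vert K\Vert_{L^\infty(\Om\setminus E)}\Mod_Q(f(\Gamma)).
\]
\item[(c)] If $X$ is proper, $\mu$ is doubling, and a $(1,p)$-Poincar\'e inequality holds, then $f\in D^q(\Om;Y)$.
\end{itemize}
Condition \textup{(2)} is satisfied when $E$ is the union of a countable set and a set of $\sigma$-finite codimension $p$ Hausdorff measure, the latter taken with respect to any Borel regular $\widetilde\mu\ge\mu$ that is doubling within $\Om$.
\end{theorem}

In \cite[Theorem 1.1]{LZ2} one has $Q=\inf Q(\cdot)$, and the upper density bound in (1) is imposed on a measure $\widetilde\mu\ge\mu$ that is doubling within a ball containing $\Om$. This implies our bound on $\mu$. We use $\widetilde\mu$ only in the last sentence of the theorem.

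The condition $h_f<\infty$ in $\Om\setminus E$ is not displayed in \cite[Theorem 1.1]{LZ2}. It is, however, a hypothesis of \cite[Proposition 5.2]{LZ2}, on which the proof there rests, and the theorem is false without it (Example \ref{ex:cantor}). We have therefore made it explicit.

Taking $Q(\cdot)\equiv Q=p$ and $R\equiv 2C_0^2$ gives the following special case.

\begin{corollary}
Let $Q>1$, and suppose that $\mu(B(x,r))\le C_0r^Q$ and $\nu(B(y,r))\ge r^Q/C_0$ for all $x\in X$, $y\in Y$ and $0<r<1$. Let $f\colon\Om\to f(\Om)$ be a homeomorphism between open sets, with $\Om$ bounded and $\nu(f(\Om))<\infty$. If $h_f$ is finite outside a countable set and belongs to $L^\infty(\Om)$, then $f\in D^Q(\Om;Y)$.
\end{corollary}

Like \cite{LZ2}, we follow Williams \cite{Wi} in separating the behavior of $f$ on curves from the integrability of its pointwise Lipschitz constant. The first part is the hard one. Since $h_f$ is a lower limit, it controls $f$ on certain balls but not on their dilates. In \cite{BKR,LZ2} one therefore uses a Besicovitch-type lemma to find a cover that is essentially disjoint in both $X$ and $Y$, and then estimates a sum of bump functions by Bojarski's inequality \cite{Boj}. Both tools depend on doubling. The egg-yolk lemma of \cite{Nt} also produces disjointness in both spaces.

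The new point here is that much less disjointness is enough. We give each ball a \emph{height}, namely $l_f(x,r)/r$ rounded up to a power of two. We select balls that are disjoint in $Y$, but in $X$ we only ask that balls \emph{of the same height} be disjoint. The sum of the bumps is then a geometric series, so it is at most twice their supremum, and the $L^Q$-norm of a supremum is estimated in one line. The ordinary greedy algorithm makes this selection.

The other steps are elementary as well. In contrast with \cite{LZ2}, we do not use weak compactness, Mazur's lemma, Fuglede's convergence lemma, the continuity of modulus along increasing families, differentiation of measures, or the theorem of \cite{Wi12}. The case $p=1$ needs no separate treatment. A maximal function appears only in (c), where we keep the usual argument.

Section \ref{sec:def} fixes notation, and Section \ref{sec:E} contains an estimate on curves and its application to $E$. Auxiliary results are in Section \ref{sec:prelim}, the proof of Theorem \ref{thm:main} is in Section \ref{sec:proofs}, and Section \ref{sec:ex} has two examples.

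\section{Definitions and notation}\label{sec:def}

The space $X$ is connected and has more than one point, and $Y$ is separable. The measures $\mu$ and $\nu$ are Borel regular outer measures, finite on balls. Balls $B(x,r)$ are open, and $\overline B(x,r):=\{y\colon d(y,x)\le r\}$. We always take $\Om$ and $f$ as in the first sentence of Theorem \ref{thm:main}; in particular $\mu(\Om)<\infty$ and $\Om$ is separable. For $A\subset X$ we write $f(A)$ for $f(A\cap\Om)$.

A measure $\widetilde\mu$ is doubling within $\Om$ if $0<\widetilde\mu(2B)\le C_d\widetilde\mu(B)<\infty$ for all balls $B\subset\Om$. The associated codimension $p$ Hausdorff measure is
\[
\widetilde{\mathcal H}^p(A):=\lim_{\delta\to0}\,\inf\Big\{\sum_i\frac{\widetilde\mu(B(x_i,r_i))}{r_i^p}\colon A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\}.
\]
It is a metric outer measure, so Borel sets are measurable for it.

The Hausdorff content $\Hc(S)$ is the infimum of $\sum_i\diam S_i$ over countable covers of $S$. It is countably subadditive and has the same null sets as $\mathcal H^1$. For connected $S$ we have $\diam S\le\Hc(S)$.

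Curves $\gamma\colon[0,\ell_\gamma]\to\Om$ are rectifiable and parametrized by arc length, and $\gamma$ also denotes the image. The modulus $\Mod_p(\Gamma)$ is the infimum of $\int\rho^p\,d\mu$ over \emph{admissible} $\rho$, that is, Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. In $Y$ it is defined using $\nu$. ``For $p$-a.e. curve'' means outside a family of zero $p$-modulus.

A Borel function $g\ge0$ is an upper gradient of $f$ if
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds
\]
for all curves in $\Om$, and a $p$-weak upper gradient if this holds for $p$-a.e. curve. We write $f\in D^p(\Om;Y)$ when $f$ has an upper gradient in $L^p(\Om)$.

The $(1,p)$-Poincar\'e inequality states that, for fixed $C_P$ and $\lambda\ge1$,
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\mu\le C_Pr\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
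whenever $B$ is a ball of radius $r$, $u\colon X\to\R$ is integrable on balls, and $g$ is an upper gradient of $u$. Here $u_B$ is the mean of $u$ over $B$.

We put
\[
\lip_f(x):=\liminf_{r\to0}\frac{L_f(x,r)}{r}.
\]
This is a Borel function: its value does not change if we use open balls and rational radii, and the supremum over an open ball is lower semicontinuous in $x$.

We use three textbook facts; see \cite[Chapters 4 and 5]{HKST}.
\begin{itemize}
\item[(F1)] $\Mod_p(\Gamma)=0$ if and only if some nonnegative Borel $\rho\in L^p$ has $\int_\gamma\rho\,ds=\infty$ for all $\gamma\in\Gamma$. Hence adding $\eps\rho$, for a suitable $\rho$, turns a $p$-weak upper gradient into an upper gradient.
\item[(F2)] (Vitali--Carath\'eodory) Every nonnegative $g\in L^p(\Om)$ is an $L^p$-limit of lower semicontinuous functions that are $\ge g$ everywhere.
\item[(F3)] If $\sigma\colon[a,b]\to Y$ is absolutely continuous, then the speed $|\sigma'|(t):=\lim_{s\to t}d_Y(\sigma(s),\sigma(t))/|s-t|$ exists a.e., and $\int_\sigma\varphi\,ds=\int_a^b\varphi(\sigma(t))|\sigma'|(t)\,dt$ for Borel $\varphi\ge0$.
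\end{itemize}

\section{The exceptional set $E$}\label{sec:E}

Say that a Borel function $g\ge0$ \emph{dominates $f$ at $x$ on scale $r$} if
\[
g\ge L_f(x,r)/r\quad\text{in }\Om\cap B(x,r).
\]
If $0<r\le\ell_\gamma$ and $t\in[0,\ell_\gamma]$, then the interval $I:=(t-r,t+r)\cap[0,\ell_\gamma]$ satisfies
\begin{equation}\label{eq:interval}
|I|\ge r\quad\text{and}\quad\gamma(I)\subset B(\gamma(t),r).
\end{equation}
The next lemma is a variant of a familiar covering argument on the line; compare \cite{BC} and \cite[Lemma 4.8]{LZ2}.

\begin{lemma}\label{lem:curve}
Let $\gamma$ be a curve in $\Om$. If $g$ dominates $f$ at each point of $A\subset\Om$ on some scale at most $\ell_\gamma$, then
\[
\Hc(f(\gamma\cap A))\le4\int_\gamma g\,ds.
\]
\end{lemma}

\begin{proof}
For $t\in\gamma^{-1}(A)$, let $I_t$ be the interval in \eqref{eq:interval} for such a scale $r$. Then
\[
\diam f(\gamma(I_t))\le2L_f(\gamma(t),r)\le2\int_{I_t}g\circ\gamma.
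\]
Let $W$ be a component of the relatively open set $\bigcup_tI_t$. Any $[a,b]\subset W$ is covered by finitely many intervals $I_t\subset W$, and in a minimal such cover no point lies in three of them. Hence $d_Y(f(\gamma(a)),f(\gamma(b)))\le4\int_Wg\circ\gamma$, and so $\diam f(\gamma(W))\le4\int_Wg\circ\gamma$. Now sum over the components.
\end{proof}

Call $A\subset\Om$ \emph{$p$-negligible} if $\mathcal H^1(f(\gamma\cap A))=0$ for $p$-a.e. curve $\gamma$. Points are $p$-negligible, and so are countable unions of $p$-negligible sets. By (F1) and $\mu(\Om)<\infty$, a $Q$-negligible set is $p$-negligible for $p\le Q$.

\begin{lemma}\label{lem:sum}
Let $A\subset\Om$ and $C>0$, and let $g_j\ge0$ be Borel functions with
\[
\Hc(f(\gamma\cap A))\le C\int_\gamma g_j\,ds\quad\text{whenever }\ell_\gamma\ge1/j.
\]
If $G:=\sum_jg_j/j\in L^p(\Om)$, then $A$ is $p$-negligible.
\end{lemma}

\begin{proof}
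If $\Hc(f(\gamma\cap A))>0$, then $\ell_\gamma>0$, and $\int_\gamma G\,ds=\infty$ because the harmonic series diverges. Apply (F1).
\end{proof}

We can now prove the last sentence of Theorem \ref{thm:main}. A supremum of bumps is used in a similar way in \cite[Section 3]{La}, for sets of zero codimension $p$ measure.

\begin{proposition}\label{prop:E}
Let $1\le p<\infty$, and let $\widetilde\mu\ge\mu$ be doubling within $\Om$. Then every $A\subset\Om$ of $\sigma$-finite $\widetilde{\mathcal H}^p$-measure is $p$-negligible.
\end{proposition}

\begin{proof}
We may assume that $\widetilde{\mathcal H}^p(A)<\infty$. Fix $j\in\N$ and put $\eps:=1/j$. The function
\[
\delta(x):=\sup\{s\le\eps\colon B(x,s)\subset\Om,\ \diam f(B(x,s))\le\eps\}
\]
is positive and $1$-Lipschitz on $\Om$. Thus the sets $A_n:=A\cap\{\frac1{n+1}<\delta\le\frac1n\}$ partition $A$, and $\sum_n\widetilde{\mathcal H}^p(A_n)=\widetilde{\mathcal H}^p(A)$. Cover each $A_n$ by balls that meet it and have radii at most $1/(2n+2)$, with an error of at most $2^{-n}$ in the definition of $\widetilde{\mathcal H}^p(A_n)$. Altogether we get balls $B_i$ of radii $r_i$ with
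\[
\sum_i\widetilde\mu(B_i)/r_i^p\le\widetilde{\mathcal H}^p(A)+1.
\]
If $B_i$ was chosen for $A_n$ and $x\in A_n\cap B_i$, then $2r_i<\delta(x)\le\eps$. Therefore $B_i\subset\Om$, $L_f(x,r_i)\le\eps$, and $B(x,r_i)\subset2B_i$. It follows that
\[
g_j:=\sup_i\frac{\eps}{r_i}\chi_{2B_i}
\]
dominates $f$ at each point of $A$ on a scale at most $1/j$. Also
\[
\int_\Om g_j^p\,d\mu\le\eps^p\sum_i\frac{\mu(2B_i)}{r_i^p}\le\frac{C_d(\widetilde{\mathcal H}^p(A)+1)}{j^p}.
\]
Hence $\sum_j\Vert g_j\Vert_{L^p(\Om)}/j<\infty$, and Lemmas \ref{lem:curve} and \ref{lem:sum} apply.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

The first lemma is the greedy selection behind the $5r$-covering theorem, stated for arbitrary sets as in Federer \cite[2.8.4]{Fe}.

\begin{lemma}\label{lem:greedy}
Let $\{T_\alpha\}_{\alpha\in A}$ be nonempty sets with ``sizes'' $s_\alpha\in(0,1]$. There is $S\subset A$ such that the sets $T_\beta$, $\beta\in S$, are pairwise disjoint, and each $T_\alpha$ meets some $T_\beta$ with $\beta\in S$ and $s_\alpha<2s_\beta$.
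\end{lemma}

\begin{proof}
At step $n=1,2,\ldots$, add to $S$ a maximal family of indices with size in $(2^{-n},2^{1-n}]$ that preserves disjointness. By maximality, each set with size in this range meets a set chosen at step $n$ or earlier.
\end{proof}

Next we record what the condition $h_f(x)<\infty$ provides. By the definition of $l_f$,
\begin{equation}\label{eq:inside}
y\in\Om\ \text{ and }\ d_Y(f(y),f(x))<l_f(x,r)\quad\Longrightarrow\quad y\in B(x,r).
\end{equation}

\begin{lemma}\label{lem:radii}
Let $x\in\Om$ and $h_f(x)<\infty$. Then $h_f(x)\ge1$, and there is a sequence of radii $r\to0$ along which $l:=l_f(x,r)$ is positive and
\begin{gather*}
l\to0,\qquad B(f(x),l)\subset f(B(x,r)),\\
\frac{L_f(x,r)}{l}\to h_f(x),\qquad\liminf\frac lr\ge\frac{\lip_f(x)}{h_f(x)}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $X$ is connected, small spheres about $x$ are nonempty. Since $f$ is a homeomorphism, we get $0<l_f(x,r)\le L_f(x,r)\to0$ as $r\to0$. The inclusion for small $r$ follows from \eqref{eq:inside}, because $f(\Om)$ is open. Now take radii along which $H_f(x,r)\to h_f(x)$.
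\end{proof}

The following result is needed only for (c). Its proof is the standard one, from \cite{HaKo} and \cite[Sections 8.1 and 10.2]{HKST}, and is also the one used in \cite{LZ2}.

\begin{proposition}\label{prop:PI}
Suppose that $X$ is proper, $\mu$ is doubling, and \eqref{eq:PI} holds. If $q>p$ and $f$ has a $p$-weak upper gradient $g\in L^q(\Om)$, then $f\in D^q(\Om;Y)$.
\end{proposition}

\begin{proof}
Extend $g$ by zero and let $G:=(\mathcal M g^p)^{1/p}$, where $\mathcal M$ is the noncentered maximal operator. Then $G$ is lower semicontinuous, and $G\in L^q(X)$ by the Hardy--Littlewood theorem. For $y\in Y$, the continuous function $u:=d_Y(y,f(\cdot))$ has $g$ as a $p$-weak upper gradient. The pair $u,g$ satisfies \eqref{eq:PI} whenever $2\lambda B\subset\Om$. To see this, multiply $u$ by a Lipschitz cutoff that equals $1$ near $\lambda B$ and has compact support in $\Om$, and use (F1).

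Let $r:=d(x,z)>0$ with $B(x,4\lambda r)\subset\Om$. For $w\in\{x,z\}$, consider the balls $B(x,2r)\supset B(w,r)\supset B(w,r/2)\supset\cdots$. By \eqref{eq:PI} and doubling, the means of $u$ over the $i$th ball and the next one differ by at most $C2^{-i}rG(w)$. The means converge to $u(w)$. Summing, and choosing $y=f(x)$, we get
\[
d_Y(f(x),f(z))\le Cd(x,z)(G(x)+G(z)).
\]
Given a nonconstant curve $\gamma$ in $\Om$, divide $[0,\ell_\gamma]$ into $n$ equal intervals. In the $i$th one, pick $t_i$ where $G\circ\gamma$ is at most its mean over that interval. For large $n$ the last inequality applies to consecutive points $\gamma(t_i)$, and gives
\[
d_Y(f(\gamma(t_1)),f(\gamma(t_n)))\le4C\int_\gamma G\,ds.
\]
Letting $n\to\infty$ shows that $4CG$ is an upper gradient of $f$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section we assume condition (1) of Theorem \ref{thm:main}. The following proposition is the main step.

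\begin{proposition}\label{prop:N}
The set $N:=\{x\in\Om\setminus E\colon\lip_f(x)=\infty\}$ is $Q$-negligible.
\end{proposition}

\begin{proof}
For $k\in\N$, let $N_k$ consist of those $x\in N$ that admit, for every $M\ge1$, a radius $r>0$ such that $l:=l_f(x,r)$ satisfies
\begin{equation}\label{eq:Nk}
\begin{gathered}
Mr\le l\le1,\qquad L_f(x,r)\le kl,\qquad B(f(x),l)\subset f(\Om),\\
(l/r)^Q\mu(B(x,14r))\le k\,\nu(B(f(x),l/3)).
\end{gathered}
\end{equation}
Every $x\in N$ lies in some $N_k$. Indeed, $l/r\to\infty$ along the radii of Lemma \ref{lem:radii}, so by (1) we eventually have
\[
(l/r)^Q\mu(B(x,14r))\le(l/r)^{Q(x)}C(x)r^{Q(x)}\le C'(x)\,\nu(B(f(x),l/3)).
\]
It thus suffices to fix $k$ and show that $N_k$ is $Q$-negligible.

\medskip
\emph{Step 1: the selection.} Fix $M\ge1$. For each $x\in N_k$ choose $r_x$ and $l_x$ as in \eqref{eq:Nk}; note that $r_x\le1/M$. Let the height $a_x\ge M$ be the integer power of two with
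\[
a_x/2<l_x/r_x\le a_x.
\]
Apply Lemma \ref{lem:greedy}, with sizes $l_x$, to the sets
\[
T_x:=B(f(x),l_x/3)\ \sqcup\ \big(B(x,2r_x)\times\{a_x\}\big)\ \subset\ Y\sqcup(X\times\R).
\]
We get $S\subset N_k$, which is countable since $Y$ is separable. Define
\[
g:=\sup_{z\in S}a_z\chi_{B(z,14r_z)}.
\]
The balls $B(f(z),l_z/3)$, $z\in S$, are disjoint subsets of $f(\Om)$, so \eqref{eq:Nk} gives
\begin{equation}\label{eq:energy}
\int_\Om g^Q\,d\mu\le\sum_{z\in S}a_z^Q\mu(B(z,14r_z))\le2^Qk\,\nu(f(\Om))=:C_1.
\end{equation}
The balls $B(z,2r_z)$, $z\in S$, that contain a given point have distinct heights, and these are powers of two. Hence
\begin{equation}\label{eq:geometric}
\sum_{z\in S}a_z\chi_{B(z,2r_z)}\le2g.
\end{equation}

\medskip
\emph{Step 2: the estimate on curves.} We claim that
\begin{equation}\label{eq:claim}
\Hc(f(\gamma\cap N_k))\le8k\int_\gamma g\,ds\quad\text{whenever }\ell_\gamma\ge1/M.
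\end{equation}
Let $x\in N_k$, and take $z\in S$ such that $T_x$ meets $T_z$ and $l_x<2l_z$. There are two cases.
\begin{itemize}
\item[(i)] The sets meet in $Y$. Then $d_Y(f(x),f(z))<(l_x+l_z)/3<l_z$, so $x\in B(z,r_z)$ by \eqref{eq:inside}.
\item[(ii)] The sets meet in $X\times\R$. Then $a_x=a_z$, and so
\[
r_x<2l_x/a_x<4l_z/a_z\le4r_z.
\]
Since $d(x,z)<2r_x+2r_z$, we get $B(x,r_x)\subset B(z,14r_z)$. Thus $kg\ge ka_x\ge L_f(x,r_x)/r_x$ in $B(x,r_x)$, which means that $kg$ dominates $f$ at $x$ on scale $r_x$.
\end{itemize}
By Lemma \ref{lem:curve}, the points of type (ii) contribute at most $4k\int_\gamma g\,ds$ to the left side of \eqref{eq:claim}. The points of type (i) are covered by the balls $B(z,r_z)$, $z\in S$. If $\gamma$ meets such a ball, then by \eqref{eq:interval} it spends time at least $r_z$ in $B(z,2r_z)$, and so
\[
\diam f(B(z,r_z))\le2kl_z\le2ka_zr_z\le2k\int_\gamma a_z\chi_{B(z,2r_z)}\,ds.
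\]
Summing over these balls and using \eqref{eq:geometric}, we see that the points of type (i) also contribute at most $4k\int_\gamma g\,ds$. This proves \eqref{eq:claim}.

\medskip
\emph{Step 3: summation.} Since $g\ge M$ wherever $g>0$, \eqref{eq:energy} gives $\mu(\Om\cap\{g>0\})\le C_1/M^Q$. Put $G_0:=0$. Given $G_{j-1}\in L^Q(\Om)$, let $g_j$ be the function $g$ for a value $M\ge j$ so large that
\[
\int_{\Om\cap\{g_j>0\}}G_{j-1}^Q\,d\mu\le j^{-Q},
\]
and put $G_j:=G_{j-1}+g_j/j$. Integrating separately over $\{g_j=0\}$ and $\{g_j>0\}$, we get
\[
\int_\Om G_j^Q\,d\mu\le\int_\Om G_{j-1}^Q\,d\mu+2^Q(1+C_1)j^{-Q}.
\]
As $Q>1$, monotone convergence gives $\sum_jg_j/j\in L^Q(\Om)$. By \eqref{eq:claim} and Lemma \ref{lem:sum}, the set $N_k$ is $Q$-negligible.
\end{proof}

We turn to the size of $\lip_f$. The formula $\kappa(D):=\nu(f(D))$ defines a finite Borel measure on $\Om$. Let $J$ be a Borel density of its absolutely continuous part with respect to $\mu$. Then $J\in L^1(\Om)$, and
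\begin{equation}\label{eq:change}
\int_\Om(\varphi\circ f)J\,d\mu\le\int_Y\varphi\,d\nu\quad\text{for all Borel }\varphi\ge0.
\end{equation}
The next estimate corresponds to \cite[Proposition 5.3]{LZ2}. To avoid differentiating $\kappa$, we use the classical Vitali argument from \cite[2.8.6]{Fe}.

\begin{proposition}\label{prop:lip}
For $\mu$-a.e. $x\in\Om\setminus E$ we have $\lip_f(x)^{Q(x)}\le K(x)J(x)$.
\end{proposition}

\begin{proof}
Let $Z$ be a $\mu$-null Borel set that carries the singular part of $\kappa$ and contains the points where $\Theta_\mu<R\,\Theta_\nu$ fails. It suffices to show, for rational $t>0$ and $k\in\N$, that
\[
F:=\{x\in\Om\setminus(E\cup Z)\colon Q(x)\le k,\ J(x)<t<\lip_f(x)^{Q(x)}/K(x)\}
\]
is $\mu$-null. Let $x\in F$ and pick $\theta$ with $\Theta_\mu(x)<\theta<R(x)\Theta_\nu(x)$. Then $\mu(\overline B(x,s))\le\theta s^{Q(x)}$ for all small $s$. Along the radii of Lemma \ref{lem:radii} we eventually have
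\[
\kappa(B(x,r))\ge\nu(B(f(x),l))\ge\theta l^{Q(x)}/R(x)\ge t\theta r^{Q(x)}.
\]
So there are arbitrarily small $r$ with
\begin{equation}\label{eq:vitali}
t\mu(\overline B(x,r))\le\kappa(B(x,r))\quad\text{and}\quad t\mu(\overline B(x,3r))\le3^k\kappa(B(x,r)).
\end{equation}

Let $U$ be open with $F\subset U\subset\Om$. Apply Lemma \ref{lem:greedy}, with sizes $r$, to all balls $\overline B(x,r)\subset U$ that have $x\in F$ and $r\le1$ and satisfy \eqref{eq:vitali}. This gives countably many disjoint balls $\overline B(x_i,r_i)$. A point of $F$ outside the first $n$ of them is the center of a ball of the family that misses those $n$ balls. Hence it lies in $\overline B(x_i,3r_i)$ for some $i>n$. Therefore
\[
t\mu(F)\le\sum_{i\le n}\kappa(B(x_i,r_i))+3^k\sum_{i>n}\kappa(B(x_i,r_i)).
\]
The full series is at most $\kappa(U)<\infty$, so letting $n\to\infty$ gives $t\mu(F)\le\kappa(U)$.

Choose a Borel set $F'$ with $F\subset F'\subset\{J<t\}\setminus Z$ and $\mu(F')=\mu(F)$. The outer regularity of $\kappa$ gives $t\mu(F')\le\kappa(F')=\int_{F'}J\,d\mu$. Since $J<t$ on $F'$, this forces $\mu(F')=0$.
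\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last sentence of the theorem follows from Proposition \ref{prop:E}. Let $g$ equal $\lip_f$ in $\Om\setminus E$ and $0$ in $E$. By Proposition \ref{prop:lip} and Young's inequality, $\mu$-a.e. in $\Om\setminus E$ we have
\[
g^q\le(KJ)^{q/Q(\cdot)}\le
\begin{cases}
\frac{Q(\cdot)-q}{Q(\cdot)}K^{q/(Q(\cdot)-q)}+J&\text{if }q<Q,\\
\Vert K^{1/Q(\cdot)}\Vert_{L^\infty(\Om\setminus E)}^Q(1+J)&\text{if }q=Q.
\end{cases}
\]
Thus $g\in L^q(\Om)\subset L^p(\Om)$ by (3).

By (F2), there are lower semicontinuous $\rho_n\ge g+1/n$ with $\rho_n\to g$ in $L^p(\Om)$. At each $x\in\Om\setminus(E\cup N)$ we have $\rho_n(x)>\lip_f(x)$. By semicontinuity, $\rho_n$ then dominates $f$ at $x$ on arbitrarily small scales.

By (2), Proposition \ref{prop:N} and (F1), $p$-a.e. curve $\gamma$ satisfies $\mathcal H^1(f(\gamma\cap(E\cup N)))=0$ and $\int_\gamma\rho_n\,ds<\infty$ for all $n$. Fix such a curve and put $\sigma:=f\circ\gamma$. Lemma \ref{lem:curve}, applied to $\gamma|_{[a,b]}$, gives
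\[
d_Y(\sigma(a),\sigma(b))\le\Hc(\sigma([a,b]))\le4\int_a^b\rho_n\circ\gamma,\qquad0\le a<b\le\ell_\gamma.
\]
So $\sigma$ is absolutely continuous, and $|\sigma'|\le4\rho_n\circ\gamma$ a.e. for every $n$. Also $|\sigma'|\le\lip_f\circ\gamma$ a.e., because $d_Y(\sigma(t+r),\sigma(t))\le L_f(\gamma(t),r)$. In other words, for $p$-a.e. curve,
\begin{equation}\label{eq:speed}
|\sigma'|\le g_0\circ\gamma\ \text{ a.e.},\qquad\text{where }g_0:=\min\{\lip_f,\,4\inf_n\rho_n\}.
\end{equation}
The function $g_0$ is Borel. It equals $g$ $\mu$-a.e., since $\inf_n\rho_n=g$ $\mu$-a.e. Thus $g_0\in L^q(\Om)$ is a $p$-weak upper gradient of $f$. Now (a) follows from (F1), and (c) follows from Proposition \ref{prop:PI}, or from (a) if $q=p$.

For (b) we make the usual change of variables, as in the easy direction of \cite[Theorem 1.1]{Wi12}. Let $\varphi$ be admissible for $f(\Gamma)$; if there is no such function, the right side of (b) is understood to be infinite. By (F3) and \eqref{eq:speed},
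\[
\int_\gamma(\varphi\circ f)g_0\,ds\ge\int_{f\circ\gamma}\varphi\,ds\ge1\quad\text{for $Q$-a.e. }\gamma\in\Gamma.
\]
Proposition \ref{prop:lip} and \eqref{eq:change} then give
\[
\Mod_Q(\Gamma)\le\int_\Om(\varphi\circ f)^Qg_0^Q\,d\mu\le\Vert K\Vert_{L^\infty(\Om\setminus E)}\int_Y\varphi^Q\,d\nu.
\]
Taking the infimum over $\varphi$ completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

The first example is classical. It shows that $h_f$ must be finite at every point of $\Om\setminus E$, and not just almost everywhere.

\begin{example}\label{ex:cantor}
Let $X=Y=\R^2$ with Lebesgue measure, let $\Om:=(0,1)^2$, and let $f(x_1,x_2):=(x_1+c(x_1),x_2)$, where $c$ is the Cantor function. Outside a closed null set $f$ is locally a translation, so $h_f=1$ a.e. Take $E=\emptyset$, $Q(\cdot)\equiv Q=2$ and $R\equiv2$. Every hypothesis of Theorem \ref{thm:main} holds except the finiteness of $h_f$ at all points. But $f$ is absolutely continuous on none of the segments $[\frac14,\frac34]\times\{x_2\}$, so $f\notin D^1(\Om;Y)$ by Fubini's theorem.
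\end{example}

The second example satisfies our hypotheses but admits no doubling measure.

\begin{example}
Glue closed Euclidean discs $D_i$ of radii $1/i$, $i\in\N$, at their centers. Let $\Om=X=Y$ be the resulting compact space, with the path metric and the area measure, and call the common center $o$. For small $r$, the ball $B(o,r)$ contains $\lfloor1/r\rfloor$ disjoint balls of radius $r/4$, so no measure is doubling within $\Om$.

Let $f$ map each $D_i$ homeomorphically onto itself, with $f(o)=o$, and suppose that $h_f$ is measurable and bounded in $X\setminus\{o\}$. Then Theorem \ref{thm:main} applies with $E=\{o\}$, $Q(\cdot)\equiv Q=p=2$ and $R\equiv3$, and gives $f\in D^2(X;Y)$ together with the modulus inequality.
\end{example}

\end{document}
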